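\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mf}{m_{\mathrm{faithful}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\GG}{\mathscr G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\title[Polynomiality of the faithful dimension]{A short proof of polynomiality of the faithful dimension over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The faithful dimension of a finite group is the least dimension of a faithful complex representation. Let $\g$ be a nilpotent Lie ring with finitely generated additive group. Bardestani, Mallahi-Karai, Rumiantsau and Salmasian proved that, for large $p$, the faithful dimension of $\exp(\g\otimes\F_{p^f})$ equals $fg(p^f)$, where $g$ is one of finitely many polynomials, selected by a Frobenius condition on $p$ and a congruence condition on $f$. We give a short proof whose only deep ingredient is the Lang--Weil estimate. We also note that the extension they conjectured to truncated valuation rings fails for $\F_p[t]/(t^3)$.
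\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\mf(G)$ be the least $n$ such that $G$ is isomorphic to a subgroup of $\mathrm{GL}_n(\C)$. This number is called the \emph{faithful dimension} of $G$. Karpenko and Merkurjev \cite{KM} showed that for a $p$-group it coincides with the essential dimension over $\C$.

Let $\g$ be a nilpotent $\Z$-Lie algebra whose additive group is finitely generated, and let $q=p^f$, where the prime $p$ exceeds the class of $\g$. The Baker--Campbell--Hausdorff formula makes $\g\otimes_\Z\F_q$ into a $p$-group $\GG_{\F_q}:=\exp(\g\otimes_\Z\F_q)$. Bardestani, Mallahi-Karai and Salmasian \cite[Theorems 2.5 and 2.7]{BMS} found that $\mf(\GG_{\F_q})/f$ is piecewise polynomial in $q$ in two situations: when $f=1$ and $p$ varies, and when $p$ is large and fixed and $f$ varies. Together with Rumiantsau they then allowed both parameters to vary \cite[Theorem 1.1]{BMRS}. The purpose of this note is to give a simpler proof of that theorem.

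For $h\in\Z[T]$, write $V_h$ for the set of primes $p$ such that $h$ has a root in $\F_p$. A \emph{Frobenius set} is a finite Boolean combination of sets $V_h$. Finite sets of primes are Frobenius sets, since $\{p\}$ is the complement of $V_{pT-1}$.

\begin{theorem}[\cite{BMRS}]\label{main}
Let $\g$ be a nilpotent $\Z$-Lie algebra with finitely generated additive group. One can find
\begin{itemize}
\item[(a)] a constant $M=M(\g)$,
\item[(b)] Frobenius sets $\mathscr P_1,\dots,\mathscr P_r$ that partition the set of primes $p>M$,
\item[(c)] arithmetic progressions $\mathscr F_1,\dots,\mathscr F_s$ that partition $\mathbb N$, and
\item[(d)] polynomials $g_{ij}(T)$, $1\le i\le r$, $1\le j\le s$, with non-negative integer coefficients,
\end{itemize}
such that
\[
\mf(\GG_{\F_{p^f}})=f\,g_{ij}(p^f)\qquad\text{whenever }(p,f)\in\mathscr P_i\times\mathscr F_j .
\]
\end{theorem}

In our proof the $\mathscr F_j$ are the residue classes modulo $s$. If singletons are admitted as progressions, as they are in \cite{BMRS}, the proof also shows that $M$ can be lowered to the nilpotency class of $\g$ (Remark \ref{small}). Section \ref{sec:ring}, which is not needed for the theorem, contains a counterexample to \cite[Conjecture 1.2]{BMRS}.

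We now compare the two proofs. The one in \cite{BMRS} starts from a minimization formula \cite[Theorem 5.3]{BMS}, which rests on Kirillov's orbit method, a commutator matrix built from adapted semibases, and the Rado--Horn theorem. A theorem of Ax \cite{Ax} then reduces the problem to polynomials in one variable. These are analysed by means of Frobenius automorphisms, Dedekind's theorem, and the description of Frobenius sets by divisions of a Galois group due to Lagarias \cite{Lag}.

We quote none of these results. Three changes shorten the argument. First, we express the faithful dimension through successive minima, and the passage from $\F_p$ to $\F_q$, which required the Rado--Horn theorem, becomes a dimension count. Second, we treat central elements as unknowns, so that any basis of $\g$ will do. Third, factoring a polynomial is itself the problem of solving a system of equations. Applying the reduction to one variable a second time, to this system, produces the Frobenius sets without Galois theory. The form of Ax's theorem that we need is proved below in a few lines. Thus the external inputs are the Lazard correspondence, the monomiality of $p$-groups, and the Lang--Weil estimate combined with the Bertini--Noether theorem.

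\section{The faithful dimension in terms of successive minima}

In this section $q=p^f$ is fixed, and $L$ is a finite-dimensional nilpotent Lie algebra over $\F_q$ of class less than $p$. Let $Z$ be its centre, and put $l:=\dim Z$ and $G:=\exp(L)$. We use two textbook facts.
\begin{itemize}
\item[(i)] The centre of $G$ is $Z$, and the subgroups of $G$ are the Lie subrings of $L$. The linear characters of a subgroup $H$ are the characters of $(H,+)$ that are trivial on $[H,H]$. This is part of the Lazard correspondence \cite[Chapters 9 and 10]{Kh}.
\item[(ii)] Every irreducible representation of a finite $p$-group is induced from a linear character of a subgroup \cite[\S8.5]{Se}.
\end{itemize}

Let $\Tr:\F_q\to\F_p$ be the trace and set $\psi(x):=e^{2\pi i\Tr(x)/p}$. As the trace form is non-degenerate, every character of $(L,+)$ equals $\psi\circ\lambda$ for some $\lambda$ in the $\F_q$-dual $L^*$. For $\lambda\in L^*$, let $2\kappa(\lambda)$ be the rank of the alternating form $B_\lambda(x,y):=\lambda([x,y])$ on $L$.

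The next lemma takes the place of the orbit method. Its proof is the classical polarization argument that underlies that method \cite{Ki,Ka}.

\begin{lemma}\label{rep}
\leavevmode
\begin{itemize}
\item[(a)] For each $\lambda\in L^*$ there is a representation of $G$ of dimension at most $q^{\kappa(\lambda)}$ on which $Z$ acts through the character $\psi\circ\lambda$.
\item[(b)] For each irreducible representation $\rho$ of $G$ there is $\lambda\in L^*$ such that $Z$ acts through $\psi\circ\lambda$ and $\dim\rho\ge q^{\kappa(\lambda)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to find a subalgebra $H\supseteq Z$ of codimension at most $\kappa(\lambda)$ with $\lambda([H,H])=0$, for then we can induce $\psi\circ\lambda$ from $H$. We use induction on $\kappa(\lambda)$. If $\kappa(\lambda)=0$, take $H=L$. Otherwise the radical $W$ of $B_\lambda$ is a proper subspace. Choose $y\notin W$ in the last term of the lower central series that is not contained in $W$. Then $[y,L]\subseteq W$, so
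\[
\lambda([y,[u,v]])=B_\lambda([y,u],v)+B_\lambda(u,[y,v])=0\qquad(u,v\in L).
\]
Hence the hyperplane $y^\perp$ contains $[L,L]$ and is a subalgebra. It contains $Z$, and the radical of $B_\lambda|_{y^\perp}$ contains $W\oplus\F_qy$. So $\kappa(\lambda|_{y^\perp})\le\kappa(\lambda)-1$, and the induction hypothesis for $y^\perp$ provides $H$.

(b) Let $\rho$ be induced from a linear character $\chi$ of a subgroup $H$. Then $H$ is the stabilizer of a line, and $Z$ acts by scalars, so $Z\subseteq H$ and $Z$ acts through $\chi$. Extend $\chi$ to a character $\psi\circ\lambda$ of $(L,+)$. Since $\chi$ is trivial on $[H,H]$, the $\F_p$-subspace $H$ is totally isotropic for $\Tr\circ B_\lambda$. This form has the same radical as $B_\lambda$, so its rank over $\F_p$ is $2f\kappa(\lambda)$. Therefore $\dim\rho=[L:H]\ge p^{f\kappa(\lambda)}$.
\end{proof}

For $1\le \nu\le l$, let $a_\nu=a_\nu(L)$ be the least $k$ for which there are $\nu$ forms $\lambda\in L^*$ with $\kappa(\lambda)\le k$ whose restrictions to $Z$ are linearly independent over $\F_q$. The following formula is a variant of \cite[Theorem 5.3]{BMS}. The greedy choice in its proof follows Meyer and Reichstein \cite[Theorem 1.2]{MR}.

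\begin{proposition}\label{formula}
We have $\mf(G)=f\sum_{\nu=1}^l q^{a_\nu}$.
\end{proposition}

\begin{proof}
Choose successively $\lambda_1,\dots,\lambda_l\in L^*$, independent on $Z$, with $\kappa(\lambda_\nu)\le a_\nu$. This is possible because the $\nu$ restrictions in the definition of $a_\nu$ cannot all lie in the span of $\lambda_1|_Z,\dots,\lambda_{\nu-1}|_Z$. Let $\beta_1,\dots,\beta_f$ be a basis of $\F_q$ over $\F_p$, and take the direct sum of the representations that Lemma \ref{rep}(a) attaches to the forms $\beta_j\lambda_\nu$. Its dimension is at most $f\sum q^{a_\nu}$, because $\kappa(\beta_j\lambda_\nu)=\kappa(\lambda_\nu)$. If $z\in Z$ lies in its kernel, then $\Tr(\beta_j\lambda_\nu(z))=0$ for all $j$ and $\nu$, so $z=0$. A non-trivial normal subgroup of a $p$-group meets the centre non-trivially, so this representation is faithful.

Conversely, let $\rho$ be faithful. Lemma \ref{rep}(b) attaches a form $\mu_i$ to each irreducible summand of $\rho$, and the $\F_p$-linear forms $\Tr\circ\mu_i$ have no common zero in $Z\setminus\{0\}$. Hence $fl$ of the restrictions $\mu_i|_Z$ are independent over $\F_p$. Number these so that $\kappa(\mu_1)\le\dots\le\kappa(\mu_{fl})$. If $f(\nu-1)<i\le f\nu$, then the $\F_q$-span of $\mu_1|_Z,\dots,\mu_i|_Z$ has dimension at least $i/f>\nu-1$, and so $\kappa(\mu_i)\ge a_\nu$. Thus
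\[
\dim\rho\ \ge\ \sum_{i=1}^{fl}q^{\kappa(\mu_i)}\ \ge\ f\sum_{\nu=1}^l q^{a_\nu}.\qedhere
\]
\end{proof}

\section{Polynomiality as the field varies}

To deduce Theorem \ref{main} we must control how the $a_\nu$ depend on $q$. We first state the two classical results on which this relies. Rings are commutative and unital, and irreducible schemes are non-empty.

\begin{theorem}\label{LW}
Let $B\subseteq A$ be integral domains that are finitely generated as rings.
\begin{itemize}
\item[(a)] \textup{(Bertini--Noether \cite[4.5.9 and 9.7.7]{EGA})} If the fraction field of $B$ is algebraically closed in that of $A$, then for some non-zero $b\in B$ all fibres of $\Spec A\to\Spec B$ over $\Spec B[1/b]$ are geometrically irreducible.
\item[(b)] \textup{(Lang--Weil \cite{LW}, \cite[Theorem 7.7.1]{Po})} For all sufficiently large $q$, every homomorphism $B\to\F_q$ whose fibre $\Spec(A\otimes_B\F_q)$ is geometrically irreducible extends to $A$.
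\end{itemize}
\end{theorem}

The next statement is a form of Ax's theorem \cite[Theorem 11]{Ax}; see also van den Dries \cite{vdD}. The method of proof is well known (compare \cite[\S21.1]{FJ}).

\begin{proposition}\label{onevar}
For every finite system $E$ of polynomial equations over $\Z$ there is a monic $h\in\Z[T]$ such that, for all sufficiently large $p$ and all $f\ge1$, the system $E$ is solvable in $\F_{p^f}$ if and only if $h$ has a root in $\F_{p^f}$.
\end{proposition}

\begin{proof}
The solutions in $\F_q$ are the homomorphisms $A\to\F_q$, where $A$ is the finitely generated ring presented by $E$. We construct $h=h_A$ by Noetherian induction, assuming that $h_{A/I}$ exists for every non-zero ideal $I$. If some positive integer vanishes in $A$, take $h_A=1$. If $xy=0$ for non-zero $x,y\in A$, take $h_A=h_{A/(x)}h_{A/(y)}$.

Otherwise $A$ is a domain of characteristic zero. The algebraic closure of $\Q$ in its fraction field is a number field $\Q(\alpha)$, where $\alpha$ is an algebraic integer with minimal polynomial $m$. Choose a non-zero $x\in A$ with $\alpha\in A[1/x]$, and apply Theorem \ref{LW} to $\Z[\alpha]\subseteq A[1/x]$. The element $b$ divides a non-zero integer in $\Z[\alpha]$, so for large $p$ no homomorphism $\Z[\alpha]\to\F_q$ kills $b$, and each of them extends to $A[1/x]$. For such $p$, therefore, $A[1/x]$ maps to $\F_q$ exactly when $m$ has a root in $\F_q$. A homomorphism $A\to\F_q$ either kills $x$ or extends to $A[1/x]$, so we can take $h_A=m\,h_{A/(x)}$.
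\end{proof}

The \emph{type} of a monic $h\in\Z[T]$ at $p$ is the partition of $\deg h$ formed by the degrees of the irreducible factors of $h$ over $\F_p$, counted with multiplicity. The following lemma can be deduced from Dedekind's theorem and \cite{Lag}, but Proposition \ref{onevar} gives it directly.

\begin{lemma}\label{type}
The primes at which $h$ has a given type form a Frobenius set.
\end{lemma}

\begin{proof}
For a partition $\pi=(n_1,\dots,n_k)$ of $\deg h$, let $W_\pi$ be the set of primes $p$ such that $h=u_1\cdots u_k$ in $\F_p[T]$ for some monic $u_i$ of degree $n_i$, \emph{not necessarily irreducible}. This is a system of equations over $\Z$ in the coefficients of the $u_i$. By Proposition \ref{onevar} with $f=1$, the set $W_\pi$ differs from some $V_{h'}$ by finitely many primes, so it is a Frobenius set. Now $h$ has type $\pi$ at $p$ exactly when $p\in W_\pi$ and $p\notin W_{\pi'}$ for every $\pi'$ with more parts than $\pi$.
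\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The torsion subgroup of $\g$ is a finite ideal, and factoring it out does not change $L:=\g\otimes_\Z\F_q$ when $p$ is large. So we may assume that $\g$ has a $\Z$-basis $e_1,\dots,e_n$. For $1\le\nu\le n$ and $0\le k\le n$, consider the following conditions on $z_1,\dots,z_\nu\in L$ and $\lambda_1,\dots,\lambda_\nu\in L^*$:
\[
[z_i,e_1]=\dots=[z_i,e_n]=0,\qquad \lambda_i(z_j)=\delta_{ij},\qquad \operatorname{rank}B_{\lambda_i}\le 2k\qquad(1\le i,j\le\nu).
\]
In coordinates, with the rank condition expressed by the vanishing of minors, they form a system $E_{\nu,k}$ of equations over $\Z$ that does not depend on $q$. It is solvable in $\F_q$ if and only if $\nu\le l$ and $a_\nu(L)\le k$, where $l$ is the dimension of the centre of $L$. Hence the polynomial
\[
g_q(T):=\sum_{\nu=1}^{l}T^{a_\nu(L)}
\]
is determined by which of the systems $E_{\nu,k}$ are solvable in $\F_q$. Its coefficients are non-negative integers, and $\mf(\GG_{\F_q})=fg_q(q)$ by Proposition \ref{formula}.

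Let $h_{\nu,k}$ be the polynomial that Proposition \ref{onevar} attaches to $E_{\nu,k}$. Choose $M$ so that all of the finitely many requirements that $p$ be large hold for $p>M$. Sort the primes $p>M$ according to the types of all the $h_{\nu,k}$. By Lemma \ref{type} this gives a partition into Frobenius sets $\mathscr P_1,\dots,\mathscr P_r$. Let $s:=(\max\deg h_{\nu,k})!$, and let $\mathscr F_1,\dots,\mathscr F_s$ be the residue classes modulo $s$ in $\mathbb N$.

The polynomial $h_{\nu,k}$ has a root in $\F_{p^f}$ if and only if some part of its type at $p$ divides $f$. Every such part divides $s$, so this condition is constant on $\mathscr P_i\times\mathscr F_j$. Consequently $g_{p^f}$ is one and the same polynomial $g_{ij}$ for all $(p,f)\in\mathscr P_i\times\mathscr F_j$.
\end{proof}

\begin{remark}\label{small}
Let $c$ be the class of $\g$, and fix a prime $p$ with $c<p\le M$. Write the systems $E_{\nu,k}$ over $\F_p$, using a basis of $\g\otimes\F_p$. The proof of Proposition \ref{onevar}, with $\F_p$ in place of both $\Z$ and $\Q$ and with $A=0$ as the first case, gives monic $h_{\nu,k}\in\F_p[T]$ that detect solvability in $\F_{p^f}$ for all large $f$. So $g_{p^f}$ is eventually periodic in $f$. After enlarging $s$ and splitting off finitely many primes and finitely many values of $f$ as singletons, we obtain Theorem \ref{main} with $M=c$.
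\end{remark}

\section{An example over a truncated valuation ring}\label{sec:ring}

Proposition \ref{formula}, with $q=p$, also applies to $\GG_R:=\exp(\g\otimes_\Z R)$ for $R=\F_p[t]/(t^d)$. For these rings \cite[Conjecture 1.2]{BMRS} predicts that
\begin{equation}\label{conj}
\mf(\GG_R)=g(p)+g(p^2)+\dots+g(p^d),
\end{equation}
where $g$ is the polynomial that Theorem \ref{main} assigns to $(p,1)$. We show that this can fail.

Let $p$ be odd. Let $\g$ have the basis $u_1,u_2,v_1,v_2,v_3,x,y,z$, where
\[
\big([u_i,v_j]\big)=\begin{pmatrix}x&y&z\\ y&z&0\end{pmatrix}
\]
and the remaining pairs of basis vectors commute. The centre of $\g\otimes R$ is $Rx+Ry+Rz$. Every $\F_p$-linear form on $\g\otimes R$ is the coefficient of $t^{d-1}$ in an $R$-linear form $\Lambda$. Its invariant $\kappa$ is the $\F_p$-dimension of the $R$-module generated by the rows of $(\Lambda([u_i,v_j]))$, and so depends only on the triple $(\Lambda(x),\Lambda(y),\Lambda(z))$.

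For $d=1$ we have $\kappa\le1$ exactly when $\Lambda(y)=\Lambda(z)=0$. Hence $\mf(\GG_{\F_p})=p+2p^2$, which forces $g=T+2T^2$ for all large $p$.

Now let $d=3$. The triples $(t^i,0,0)$, $(0,t^i,0)$ and $(0,0,t^i)$, for $0\le i\le2$, form an $\F_p$-basis of $R^3$. They have $\kappa=3-i$, $2(3-i)$ and $2(3-i)$ respectively, so the sum of the nine numbers $p^\kappa$ is the right-hand side of \eqref{conj}. Replacing $(0,t,0)$ by $(1,t,t^2)$ gives another basis. For the new triple the second row of the matrix is $t$ times the first, so $\kappa$ drops from $4$ to $3$. Proposition \ref{formula} now gives
\[
\mf(\GG_R)\le g(p)+g(p^2)+g(p^3)-p^4+p^3,
\]
contrary to \eqref{conj}.

\end{document}
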